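\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\cj}[1]{{}^{\sigma}\!#1}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\disc}{disc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
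\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newenvironment{romanenum}{\hfill\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}}{\end{enumerate}}
\newenvironment{alphenum}{\hfill\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}}{\end{enumerate}}

\begin{document}

\title{Heights of abelian varieties isogenous to their Galois conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $K$, an abelian variety over $\Qbar$ is called a $K$-variety if it is isogenous to each of its conjugates over $K$, compatibly with endomorphisms. The basic examples are $\QQ$-curves and the non-CM simple factors of modular Jacobians. Their fields of definition have unbounded degree, so Faltings' finiteness theorem does not apply to them. We prove that the $K$-varieties of given dimension and bounded Faltings height lie in finitely many isogeny classes. With a theorem of Kisin and Mocz, this shows that the Jacobians $J_1(N)_\Qbar$ have only finitely many quotients of given dimension and bounded height. We also prove a version that is uniform in the degree of $K$. For elliptic curves, we bound the degree of the $j$-invariant in terms of the height with the optimal exponent.
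\end{abstract}

\maketitle

\section{Introduction}

\subsection{Faltings' finiteness theorem}

Let $A$ be an abelian variety over $\Qbar$ and let $h(A)$ be its stable Faltings height. For a number field $K\subseteq\Qbar$, put $\Gal_K:=\Gal(\Qbar/K)$. Each $\sigma\in\Gal_\QQ$ gives a conjugate abelian variety $\cj A$ of the same height. We say that $A$ is \defi{defined over} $K$ if it has a model over $K$.

The following theorem from \cite{Fal83} is the starting point of the proofs of the Tate, Shafarevich and Mordell conjectures.

\begin{thm}[Faltings] \label{T:Faltings}
Fix a number field $K$, an integer $g\geq 1$ and a real number $H$. Up to isomorphism over $\Qbar$, only finitely many abelian varieties of dimension $g$ and height at most $H$ are defined over $K$.
\end{thm}

Many abelian varieties of arithmetic interest are rational over $K$ only up to isogeny. Following Ribet \cite{Rib94} and Pyle \cite{Pyl04}, we call $A$ a \defi{$K$-variety} if for every $\sigma\in\Gal_K$ there is an isogeny $\mu_\sigma\colon \cj A\to A$ such that
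\begin{equation} \label{E:compatible}
\mu_\sigma\circ\cj\varphi=\varphi\circ\mu_\sigma \qquad\text{for all } \varphi\in\End(A).
\end{equation}
When $\End(A)=\ZZ$, this just says that $A$ is isogenous to its conjugates over $K$. So the non-CM $\QQ$-varieties of dimension $1$ are the non-CM $\QQ$-curves. More generally, every non-CM simple factor of a modular Jacobian $J_1(N)_\Qbar$ is a $\QQ$-variety.

We consider the problem of extending Theorem~\ref{T:Faltings} to $K$-varieties. It has two parts. One is to control the varieties inside a single isogeny class. This was done for non-CM elliptic curves by Szpiro and Ullmo \cite{SU99}. Kisin and Mocz \cite{KM} proved that if the Mumford--Tate conjecture holds for $A$, then only finitely many abelian varieties of bounded height are isogenous to $A$.

The other part is to show that only finitely many isogeny classes occur. We do not know a reference for this, even for $\QQ$-curves. An isogeny class of $K$-varieties need not have a member defined over $K$. It is not even known to have a member defined over a field of bounded degree; for $\QQ$-curves that would follow from an open conjecture of Elkies \cite{Elk04}. Our main theorem settles this second part in every dimension and for all endomorphism algebras.

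\begin{thm} \label{T:main}
Fix a number field $K$, an integer $g\geq 1$ and a real number $H$.
\begin{romanenum}
\item \label{T:main i}
The $K$-varieties of dimension $g$ and height at most $H$ lie in finitely many isogeny classes.
\item \label{T:main ii}
Those that satisfy the Mumford--Tate conjecture lie in finitely many isomorphism classes.
\end{romanenum}
\end{thm}

Part (\ref{T:main ii}) is a consequence of (\ref{T:main i}) and \cite{KM}. The Mumford--Tate conjecture is known for modular abelian varieties, and we obtain the following.

\begin{cor} \label{C:modular}
Fix $g\geq 1$ and $H$. Up to isomorphism, only finitely many abelian varieties over $\Qbar$ of dimension $g$ and height at most $H$ are quotients of $J_1(N)_\Qbar$ for some $N\geq 1$.
\end{cor}

\subsection{Degree bounds}

Let $d(A)$ be the number of isogeny classes among the conjugates $\cj A$ with $\sigma\in\Gal_\QQ$. A $K$-variety has $d(A)\leq[K:\QQ]$. In the next theorem, the field $K$ may vary and (\ref{E:compatible}) is not assumed.

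\begin{thm} \label{T:uniform}
Fix $g$, $d$ and $H$, and fix one of the following conditions:
\begin{alphenum}
\item \label{T:uniform a}
the center of $\End(A)\otimes\QQ$ is isomorphic to a given $\QQ$-algebra;
\item \label{T:uniform b}
$g\leq 2$ and $A$ is not a simple CM surface.
\end{alphenum}
Then the abelian varieties $A$ of dimension $g$ with $d(A)\leq d$ and $h(A)\leq H$ that satisfy this condition lie in finitely many isogeny classes.
\end{thm}

For an elliptic curve $E$, we can bound the degree of the $j$-invariant $j_E$ itself.

\begin{thm} \label{T:elliptic}
There are absolute constants $C$ and $\kappa$ such that every non-CM elliptic curve $E$ over $\Qbar$ satisfies
\[
[\QQ(j_E):\QQ]\leq C\,\big(d(E)\max\{1,h(E)\}\big)^{\kappa}\, e^{2h(E)}.
\]
\end{thm}

These results are deduced in \S\ref{S:overview} from statements that we prove in \S\S\ref{S:heights}--\ref{S:proofs}.

\begin{remark}
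\begin{romanenum}
\item
The exponent $2$ in Theorem~\ref{T:elliptic} is optimal, already for $\QQ$-curves. Fix a non-CM curve $E_0/\QQ$ and let $E$ be its quotient by a subgroup of prime order $\ell$. Then $d(E)=1$ and $h(E)\leq h(E_0)+\frac12\log\ell$. By Serre's open image theorem \cite{Ser72}, $j_E$ has degree $\ell+1$ for large $\ell$.
\item
Let $h_W$ be the absolute logarithmic Weil height. Theorem~\ref{T:elliptic} and the facts recalled in \S\ref{SS:CM} show that every elliptic curve over $\Qbar$, with or without CM, satisfies
\[
\log[\QQ(j_E):\QQ]\ll h_W(j_E)+\log(2d(E)).
\]
In particular, there are only finitely many $\QQ$-curves of bounded height. This does not use \cite{KM}.
\item
We do not prove Theorem~\ref{T:uniform} without a condition such as (\ref{T:uniform a}) or (\ref{T:uniform b}). What is missing is described in \S\ref{SS:loose ends}.
\end{romanenum}
\end{remark}

\subsection{Notation}

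We regard $\Qbar$ as a subfield of $\CC$. Abelian varieties and their homomorphisms are over $\Qbar$ unless a field is named. We put $\End^0(A):=\End(A)\otimes\QQ$ and $h^+(A):=\max\{1,h(A)\}$. Isogenies will be inverted and multiplied by elements of $\End^0$ without comment. The $\ell$-adic Tate module of $A$ is $T_\ell(A)$, and $V_\ell(A):=T_\ell(A)\otimes\QQ$.

For a number field $Z$, we denote by $\OO_Z$ its ring of integers and by $\Cl_Z[m]$ the $m$-torsion of its class group. The valuation attached to a prime $\p$ of $Z$ is $v_\p$. Cochains on Galois groups are locally constant, and the action on their values is trivial unless stated otherwise. The coboundary of a $1$-cochain $b$ is $\partial b(\sigma,\tau):=b(\sigma)b(\tau)b(\sigma\tau)^{-1}$.

\subsection{Ideas behind the proofs}

This section is only motivation. Let $B$ be a simple $K$-variety and let $Z$ be the center of $\End^0(B)$. The isogenies $\mu_\sigma$ fail to be a descent datum by a $2$-cocycle $c$ with values in $Z^\times$.

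For non-CM elliptic curves and for varieties with real multiplication, Elkies \cite{Elk04} and Ribet \cite{Rib94} showed that $B$ is isogenous to a variety defined over a compositum of quadratic extensions of $K$. Ribet uses a polarization to show that $c^2$ is a coboundary. When $Z$ is a CM field, a polarization only controls $c\bar c$. We use instead the determinant of $H_1(B)$ over $Z$. It gives an equation
\[
c^m=\partial b, \qquad m=2\dim B/[Z:\QQ],
\]
over an extension of $K$ that does not depend on $B$. This holds although $Z$ ranges over infinitely many fields.

Modulo $m$-th powers, $b$ is a homomorphism. It cuts out an abelian extension of exponent dividing $m$, and the isogeny class descends to an extension of that field of bounded degree. The descent can be made without increasing the height.

We then have two ways to finish. For fixed $K$, we apply the Northcott theorem of Bombieri and Zannier \cite{BZ01} for abelian extensions of bounded exponent. For varying $K$, we use isogeny estimates to show that few primes occur in the values of $b$. For earlier applications of isogeny estimates to $\QQ$-curves, see \cite{LF16}.

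\section{Overview of the descent results} \label{S:overview}

\subsection{Simple factors} \label{SS:simple}

Let $B$ be a simple abelian variety and let $Z$ be the center of $\End^0(B)$. For an embedding $\tau\colon Z\to\Qbar$, let $t(\tau)$ be the dimension of the $\tau$-eigenspace of $\Lie(B)$. The \defi{reflex field} $R(B)$ is the field generated by the traces $\sum_\tau t(\tau)\tau(z)$ of the elements $z\in Z$ on $\Lie(B)$. By linear independence of embeddings, we have
\begin{equation} \label{E:reflex}
t(\sigma\tau)=t(\tau)\qquad\text{for all } \sigma\in\Gal_{R(B)}.
\end{equation}
The field $R(B)$ lies in the Galois closure of $Z$. If $Z$ is totally real, then $t$ is constant and $R(B)=\QQ$.

Note that being a $K$-variety depends only on the isogeny class.

\begin{lemma} \label{L:simple}
Let $B$ be a simple isogeny factor of an abelian variety $A$ of dimension $g$.
\begin{romanenum}
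\item \label{L:simple i}
$B$ is isogenous to a variety of height at most $h(A)+O_g(1)$.
\item \label{L:simple ii}
If $A$ is a $K$-variety, then $B$ is a $K$-variety and $R(B)\subseteq K$.
\item \label{L:simple iii}
$B$ is a $K'$-variety for some number field $K'$ of degree at most $2g^2d(A)$.
\end{romanenum}
\end{lemma}
\begin{proof}
Choose a filtration of $A$ by abelian subvarieties with simple quotients. One quotient is isogenous to $B$. The heights of the quotients have sum at most $h(A)$ by Lemma~\ref{L:exact}, and each is bounded below in terms of $g$. This gives (\ref{L:simple i}).

Let $Z$ be the center of $\End^0(B)$, acting on $\cj B$ by $z\mapsto\cj z$. Suppose that $\mu\colon\cj B\to B$ is a $Z$-linear isogeny. Then $\varphi\mapsto\mu\circ\cj\varphi\circ\mu^{-1}$ is a $Z$-algebra automorphism of $\End^0(B)$. By the Skolem--Noether theorem it is conjugation by some $x$, and $x^{-1}\mu$ satisfies (\ref{E:compatible}). It is therefore enough to find $Z$-linear isogenies.

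In (\ref{L:simple ii}), $Z$ is a direct factor of the center of $\End^0(A)$. So $\mu_\sigma$ induces a $Z$-linear isogeny $\cj B^n\to B^n$ of the corresponding isotypic parts. Any nonzero matrix entry is a $Z$-linear isogeny $\cj B\to B$. Comparing traces on the two Lie algebras shows that $\sigma$ fixes $R(B)$.

For (\ref{L:simple iii}), note that $d(B)\leq g\,d(A)$. The stabilizer $\Gamma\subseteq\Gal_\QQ$ of the isogeny class of $B$ is thus open of index at most $g\,d(A)$. For $\sigma\in\Gamma$ and an isogeny $\mu\colon\cj B\to B$, the automorphism $z\mapsto\mu\circ\cj z\circ\mu^{-1}$ of $Z$ does not depend on $\mu$. This defines a continuous homomorphism $\Gamma\to\Aut(Z)$. Let $K'$ be the fixed field of its kernel, and use $[Z:\QQ]\leq 2g$.
\end{proof}

\subsection{CM elliptic curves} \label{SS:CM}

Every elliptic curve satisfies $h(E)\leq\frac1{12}h_W(j_E)+O(1)$ and $h_W(j_E)\ll h^+(E)$, see \cite{Sil86}. If $E$ has CM by the order of discriminant $\Delta$, then
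\[
\log[\QQ(j_E):\QQ]\leq\log|\Delta|\ll 1+h_W(j_E).
\]
The second inequality goes back to Colmez for maximal orders; the general case is in \cite[\S4]{BHK20}. In particular, there are only finitely many CM elliptic curves of bounded height.

\subsection{Models of small height} \label{SS:models}

The next two theorems are proved in \S\ref{S:proofs}. In both we fix an integer $g\geq1$ and a finite Galois extension $R/\QQ$.

\begin{thm} \label{T:model}
There is a number field $k_0$, depending only on $g$ and $R$, with the following property. Let $K$ be any number field and let $B$ be a simple $K$-variety of dimension at most $g$ with $R(B)\subseteq R$. Let $Z$ be the center of $\End^0(B)$ and put $m:=2\dim B/[Z:\QQ]$. Then there are number fields $Kk_0\subseteq L_0\subseteq L$ and an abelian variety $B_1$ such that:
\begin{itemize}
\item $L_0/Kk_0$ is abelian of exponent dividing $m$,
\item $[L:L_0]\leq m^2$,
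\item $B_1$ is defined over $L$, is isogenous to $B$, and satisfies $h(B_1)\leq h(B)$.
\end{itemize}
\end{thm}

\begin{thm} \label{T:degree}
The fields in Theorem~\ref{T:model} can be chosen so that the following also holds. Put $T:=[L_0:Kk_0]$ and $X:=T\,[K:\QQ]\,h^+(B)$. Then for every $\varepsilon>0$,
\[
T\ll X^\varepsilon\,|\Cl_Z[m]| \qquad\text{and}\qquad |\disc Z|\ll X^{\kappa}.
\]
Here $\kappa$ depends only on $g$, and the implied constants depend only on $g$, $R$ and $\varepsilon$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{T:main}]
It suffices to show that the simple factors $B$ of the varieties in question lie in finitely many isogeny classes. By Lemma~\ref{L:simple}, each $B$ is a $K$-variety with $R(B)\subseteq K$, and we may assume that $h(B)\leq H+O_g(1)$.

Apply Theorem~\ref{T:model} with $R$ the Galois closure of $K$. The field $Kk_0$ does not depend on $B$, and $m\leq 2g$. By Lemma~\ref{L:Northcott}, the resulting varieties $B_1$ lie in finitely many isomorphism classes. This proves (\ref{T:main i}). The Mumford--Tate conjecture depends only on the isogeny class, so (\ref{T:main ii}) follows by applying \cite{KM} to each class.
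\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:modular}]
A simple factor $B$ of $J_1(N)_\Qbar$ is either a CM elliptic curve or a \emph{building block}, see \cite{Rib92,Pyl04}. A building block is a $\QQ$-variety. Its endomorphism algebra is a totally real field of degree $\dim B$, or a totally indefinite quaternion algebra over a totally real field of degree $\frac12\dim B$.

By Lemma~\ref{L:simple}(\ref{L:simple i}), \S\ref{SS:CM} and Theorem~\ref{T:main}(\ref{T:main i}), the varieties in the corollary lie in finitely many isogeny classes. The Mumford--Tate conjecture holds for CM elliptic curves and for building blocks \cite{BGK06}, and hence for their products \cite{Com19}. So \cite{KM} applies to each class.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:uniform}]
Let $B$ be a simple factor of one of the varieties considered. By Lemma~\ref{L:simple}, we may assume that $h(B)$ is bounded and that $B$ is a $K$-variety with $[K:\QQ]\leq 2g^2d$.

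In case (\ref{T:uniform a}), there are finitely many possibilities for $Z$. Let $R$ be the compositum of their Galois closures. The numbers $|\Cl_Z[m]|$ are bounded.

In case (\ref{T:uniform b}), we may discard the CM elliptic factors by \S\ref{SS:CM}. For the remaining factors, either $Z=\QQ$, or $Z$ is real quadratic and $m=2$. We take $R=\QQ$. Genus theory gives $|\Cl_Z[m]|\ll_\varepsilon|\disc Z|^\varepsilon$.

In both cases $X\ll T$, so Theorem~\ref{T:degree} with small $\varepsilon$ gives $T\ll T^{1/2}$. Thus $T$ is bounded, and so is $[L:\QQ]$. Lemma~\ref{L:Northcott}, with base field $\QQ$ and exponent $1$, leaves finitely many possibilities for $B_1$.
\end{proof}

\subsection{Cyclic isogenies of elliptic curves} \label{SS:cyclic}

To pass from $B_1$ back to a given elliptic curve, we need a form of the Szpiro--Ullmo estimate that depends only logarithmically on the index of the Galois image. It is proved in \S\ref{SS:proof cyclic}.

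\begin{prop} \label{P:cyclic}
Let $E$ be a non-CM elliptic curve over a number field $L$. Let $I$ be the index in $\GL_2(\Zhat)$ of the image of $\Gal_L$ acting on the torsion of $E$. For a cyclic subgroup $G\subseteq E(\Qbar)$ of order $N$, we have
\[
h(E/G)\geq h(E)+\tfrac12\log N-\log I-\sum_{p|N}\frac{\log p}{p-1}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{T:elliptic}]
All implied constants in this proof are absolute. Put $Y:=2d(E)h^+(E)$. Since $\End(E)=\ZZ$, the curve $E$ is a $K$-variety for a field $K$ of degree $d(E)$.

Apply Theorems~\ref{T:model} and \ref{T:degree} with $g=1$ and $R=Z=\QQ$. Taking $\varepsilon=1/2$ gives $T\ll Y$. So $E$ is isogenous to a curve $E_1$ over a field $L$ with $[L:\QQ]\ll Y^2$ and $h(E_1)\leq h(E)$. Lombardo \cite{Lom15} proved that the index $I$ of $E_1/L$ is at most $C_1([L:\QQ]h^+(E_1))^{C_2}$ with absolute constants $C_1$ and $C_2$. Hence $\log I\ll\log Y$.

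Write $E\cong E_1/G$ with $G$ cyclic of order $N$. The height of $E_1$ is bounded below, and $\sum_{p|N}(\log p)/(p-1)\ll\log\log(16N)$. Proposition~\ref{P:cyclic} therefore gives
\[
\log N\leq 2h(E)+O(\log Y)+O(\log\log(16N)).
\]
This implies $\log N\ll Y$, so the last term is $O(\log Y)$.

The curve $E_1$ has $N\prod_{p|N}(1+1/p)$ cyclic subgroups of order $N$, and this number bounds $[L(j_E):L]$. We conclude that
\[
\log[\QQ(j_E):\QQ]\leq\log[L:\QQ]+\log N+\sum_{p|N}\frac1p\leq 2h(E)+O(\log Y).\qedhere
\]
\end{proof}

\subsection{Loose ends: varying centers} \label{SS:loose ends}

One expects Theorem~\ref{T:uniform} to hold with no condition on $\End(A)$. Two things prevent us from proving this. The first is the factor $|\Cl_Z[m]|$ in Theorem~\ref{T:degree}. The following well-known conjecture would remove it; see \cite{PTW21} for its history.

\begin{conj} \label{C:torsion}
For fixed $n$, $m$ and $\varepsilon>0$, every number field $Z$ of degree $n$ satisfies $|\Cl_Z[m]|\ll|\disc Z|^\varepsilon$.
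\end{conj}

Under Conjecture~\ref{C:torsion}, the proof of Theorem~\ref{T:uniform} applies unchanged to all $A$ whose simple factors have reflex fields inside a fixed number field. This includes every $A$ without factors of type IV.

The second is that $k_0$ depends on $R$, and we do not bound the reflex field in terms of the height. Every CM abelian variety has $d(A)$ bounded in terms of its dimension. So the unrestricted statement contains the finiteness of CM isogeny classes of bounded height, which Mocz \cite{Moc17} proved assuming the conjectures of Artin and Colmez. Neither difficulty affects Theorem~\ref{T:main}.

\section{Basic properties of heights} \label{S:heights}

We shall use the following standard facts from \cite{Fal83,Ray85}. The height is additive on products, is invariant under duality, and is bounded below in terms of the dimension. For a suitable projective embedding over $\QQ$ of the coarse moduli space of principally polarized abelian varieties of dimension $g$, the point attached to $A$ has Weil height $O_g(h^+(A))$.

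\subsection{Isogenies}

For an isogeny $\varphi\colon A\to A'$, define
\[
\delta(\varphi):=h(A)-h(A')+\tfrac12\log\deg\varphi.
\]
This is additive under composition. Choose a number field $k$ over which $\varphi$ is defined and $A$ is semistable. Let $\calG_\varphi$ be the kernel of the extension of $\varphi$ to the connected N\'eron models. It is a quasi-finite flat group scheme over $\OO_k$, with zero section $e$. By \cite[Lemma~5]{Fal83}, we have
\begin{equation} \label{E:isogeny}
\delta(\varphi)=\frac1{[k:\QQ]}\log\big|e^*\Omega^1_{\calG_\varphi/\OO_k}\big|.
\end{equation}
In particular, $\delta(\varphi)\geq0$.

\begin{lemma} \label{L:compare}
Let $\varphi\colon A\to A'$ and $\psi\colon B\to B'$ be isogenies. If a homomorphism $f\colon A\to B$ maps $\ker\varphi$ isomorphically onto $\ker\psi$, then $\delta(\varphi)\leq\delta(\psi)$.
\end{lemma}
\begin{proof}
There is a homomorphism $f'$ with $f'\varphi=\psi f$. Take $k$ large enough for all these maps. Then $f$ induces a homomorphism $\calG_\varphi\to\calG_\psi$ that is an isomorphism on generic fibers.

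Fix a finite place of $k$, and let $\calG$ and $\calG'$ be the finite parts of $\calG_\varphi$ and $\calG_\psi$ over its completed valuation ring. The finite parts are open and contain the zero section, so they compute the local terms of (\ref{E:isogeny}). The map $f$ sends $\calG$ to $\calG'$ and is injective on generic fibers. Let $\calH\subseteq\calG'$ be the closure of the image of the generic fiber.

For a finite flat commutative group scheme $\calN$ of order $n$, let $\lambda(\calN)$ be the length of $e^*\Omega^1_\calN$. The discriminant of the coordinate ring of $\calN$ has valuation $n\lambda(\calN)$, cf.~\cite{Ray85,Far10}. The coordinate ring of $\calH$ is a subring of finite index in that of $\calG$, so $\lambda(\calG)\leq\lambda(\calH)$. Since $\calH$ is closed in $\calG'$, we also have $\lambda(\calH)\leq\lambda(\calG')$. Now sum over the places of $k$.
\end{proof}

\subsection{Exact sequences and descent}

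The next two lemmas are due to R\'emond \cite{Rem22}. We include their short proofs.

\begin{lemma} \label{L:exact}
For an abelian subvariety $B$ of $A$, we have $h(B)+h(A/B)\leq h(A)$.
\end{lemma}
\begin{proof}
Choose an abelian subvariety $B'$ such that addition $\varphi\colon B\times B'\to A$ is an isogeny. Let $\psi\colon B'\to A/B$ be the induced isogeny. The second projection maps $\ker\varphi$ isomorphically onto $\ker\psi=B\cap B'$. Lemma~\ref{L:compare} gives $h(B)+h(B')-h(A)\leq h(B')-h(A/B)$.
\end{proof}

\begin{lemma} \label{L:minimal}
If $A$ is isogenous to a variety defined over a number field $L$, then $A$ is isogenous to a variety $A_1$ defined over $L$ with $h(A_1)\leq h(A)$.
\end{lemma}
\begin{proof}
There are a variety $A_0$ over $L$ and an integer $N\geq1$ such that $A$ is the quotient of $A_0$ by a subgroup of $A_0[N]$. For subgroups $G$ and $G'$ of $A_0[N]$, the diagonal and difference maps give an exact sequence
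\[
0\to A_0/(G\cap G')\to A_0/G\times A_0/G'\to A_0/(G+G')\to0.
\]
By Lemma~\ref{L:exact},
\[
h(A_0/(G\cap G'))+h(A_0/(G+G'))\leq h(A_0/G)+h(A_0/G').
\]
So the set of subgroups $G\subseteq A_0[N]$ that minimize $h(A_0/G)$ is closed under sums. This set is also stable under $\Gal_L$. Its largest element $G_1$ is therefore $\Gal_L$-stable, and we take $A_1:=A_0/G_1$.
\end{proof}

\subsection{Abelian extensions of bounded exponent}

For related statements over other infinite extensions, see \cite{KP26}.

\begin{lemma} \label{L:Northcott}
Fix a number field $k$, positive integers $g$, $m$, $n$, and a real number $H$. Consider the abelian varieties of dimension at most $g$ and height at most $H$ that are defined over an extension of degree at most $n$ of an abelian extension of $k$ of exponent dividing $m$. They lie in finitely many isomorphism classes.
\end{lemma}
\begin{proof}
Let $F$ be the maximal abelian extension of $k$ of exponent dividing $m$. It is a compositum of cyclic extensions of degree at most $m$. By \cite[Theorem~1]{BZ01}, it has only finitely many elements of bounded Weil height. The same holds for the numbers of degree at most $n$ over $F$, since their minimal polynomials over $F$ have coefficients of bounded height.

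Let $A$ be one of the varieties considered. By Zarhin's trick, $(A\times A^\vee)^4$ has a principal polarization over any field of definition of $A$. Its height is $8h(A)$. So its moduli point has bounded Weil height and has degree at most $n$ over $F$. There are thus finitely many possibilities for $(A\times A^\vee)^4$. Each has finitely many direct factors up to isomorphism by \cite[Theorem~18.7]{Mil86}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:cyclic}} \label{SS:proof cyclic}

For a finite subgroup $G$ of $E$, write $\delta(G)$ for the value of $\delta$ on $E\to E/G$. We must bound $\delta(G)$ from above. By (\ref{E:isogeny}), it is the sum of the values of $\delta$ on the primary components of $G$. Let $I_p$ be the index of the $p$-adic Galois image in $\GL_2(\ZZ_p)$. We have $\prod_pI_p\leq I$. It thus suffices to prove that
\begin{equation} \label{E:local}
\delta(G)\leq\log I_p+\frac{\log p}{p-1}
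\end{equation}
when $G$ is cyclic of $p$-power order.

For a cyclic group $G$ of order $p^i$ with $i\geq1$, put $w(G):=(\delta(G)-\delta(pG))/\log p$. Then $w(G)\log p$ is the value of $\delta$ on $E/pG\to E/G$, so $w(G)\geq0$.

We claim that the sum of $w(G)$ over all cyclic $G$ of order $p^i$ is $1$. Autissier \cite{Aut03} showed that the $p+1$ quotients of an elliptic curve $E'$ by subgroups of order $p$ have average height
\[
h(E')+\tfrac12\log p-\frac{\log p}{p+1}.
\]
Equivalently, the values of $\delta$ on these $p+1$ isogenies have sum $\log p$. This is the claim for $i=1$.

Now take $G$ of order $p^i$ and apply the same formula to $E'=E/G$. One of the isogenies is dual to $E/pG\to E/G$. It contributes $(1-w(G))\log p$, because multiplication by $p$ has $\delta=\log p$. The others are the maps $E/G\to E/G'$ with $G'$ cyclic of order $p^{i+1}$ and $pG'=G$. Hence the sum of $w(G')$ over these $G'$ is $w(G)$. The claim follows by induction.

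The function $w$ is constant on $\Gal_L$-orbits, since conjugate curves have the same height. The group $\GL_2(\ZZ_p)$ permutes the cyclic subgroups of order $p^i$ transitively, and there are more than $p^i$ of them. So each $\Gal_L$-orbit has at least $p^i/I_p$ elements. The claim then gives $w(G)\leq\min\{1,I_p/p^i\}$.

Write $I_p=p^{r+u}$ with $r$ an integer and $0\leq u<1$. By convexity, $p^u\leq1+u(p-1)$. For any cyclic $p$-group $G$, we obtain
\[
\frac{\delta(G)}{\log p}\leq\sum_{i\geq1}\min\{1,p^{r+u-i}\}=r+\frac{p^u}{p-1}\leq r+u+\frac1{p-1}.
\]
This is (\ref{E:local}). \qed

\section{The obstruction to descent} \label{S:obstruction}

In this section, $B$ is a simple $K$-variety of dimension at most $g$ with $R(B)\subseteq R$. As before, $Z$ is the center of $\End^0(B)$ and $m=2\dim B/[Z:\QQ]$.

\subsection{The cocycle}

We recall the construction of \cite{Rib92,Rib94}. Fix a model of $B$, with all its endomorphisms, over a finite Galois extension of $K$. Choose isogenies $\mu_\sigma$ satisfying (\ref{E:compatible}) that depend only on the restriction of $\sigma$ to this extension. Define
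\[
c(\sigma,\tau):=\mu_\sigma\circ\cj\mu_\tau\circ\mu_{\sigma\tau}^{-1}.
\]
By (\ref{E:compatible}), this element commutes with $\End^0(B)$. The map $c$ is a $2$-cocycle on $\Gal_K$ with values in $Z^\times$.

\begin{lemma} \label{L:Ribet}
Let $L/K$ be a finite extension. If the restriction of $c$ to $\Gal_L$ is a coboundary, then $B$ is isogenous to a variety defined over $L$.
\end{lemma}
\begin{proof}
Suppose that $c=\partial a$ on $\Gal_L$. The maps $\mu'_\sigma:=a(\sigma)^{-1}\mu_\sigma$ satisfy $\mu'_{\sigma\tau}=\mu'_\sigma\circ\cj\mu'_\tau$. They form a descent datum up to isogeny for a finite Galois extension of $L$. Such a datum is effective by \cite[Theorem~8.2]{Rib92}.
\end{proof}

Each $\sigma\in\Gal_K$ acts on torsion points and so gives a bijection $V_\ell(B)\to V_\ell(\cj B)$. Composing with $\mu_\sigma$, we obtain an automorphism
\[
\rho_\ell(\sigma):=\mu_\sigma\circ\sigma
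\]
of $V_\ell(B)$ as a free $Z\otimes\QQ_\ell$-module of rank $m$. Determinants will be taken over $Z\otimes\QQ_\ell$.

\subsection{Determinants}

\begin{prop} \label{P:det}
There is a number field $k_0$, depending only on $g$ and $R$, such that for every $K$ and $B$ as above there is a cochain $b\colon\Gal_{Kk_0}\to Z^\times$ satisfying:
\begin{romanenum}
\item \label{P:det i}
$c^m=\partial b$ on $\Gal_{Kk_0}$;
\item \label{P:det ii}
$\det\rho_\ell(\sigma)\in b(\sigma)\cdot(\OO_Z\otimes\ZZ_\ell)^\times$ for all primes $\ell$ and all $\sigma\in\Gal_{Kk_0}$.
\end{romanenum}
\end{prop}
\begin{proof}
We work in the category of motives for absolute Hodge cycles generated by abelian varieties over $\Qbar$. By Deligne's theorem, the functor from this category to rational Hodge structures is fully faithful \cite[II, Theorem~6.25]{DMOS82}. Each object and each morphism is defined over a number field, cf.~\cite[I, Proposition~2.9]{DMOS82}.

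Let $M$ be the $m$-th exterior power over $Z$ of the motive $h_1(B)$. Its Betti realization $W=\bigwedge_Z^mH_1(B(\CC),\QQ)$ has dimension $1$ over $Z$. For an embedding $\tau$ of $Z$, the $\tau$-eigenline of $W\otimes\CC$ has Hodge type $(-t(\tau),\,t(\tau)-m)$, with $t$ as in \S\ref{SS:simple}.

Choose an embedding $Z\subseteq\Qbar$ and put $Z_0:=Z\cap R$. Since $R/\QQ$ is Galois, two embeddings of $Z$ lie in the same $\Gal_R$-orbit exactly when they agree on $Z_0$. By (\ref{E:reflex}), we can write $t(\tau)=t_0(\tau|_{Z_0})$ for a function $t_0$ on the embeddings of $Z_0$. The Hodge structure on $W$ is therefore given by a homomorphism $\CC^\times\to(Z_0\otimes\RR)^\times$. In particular, every $Z_0$-line in $W$ is a direct summand of $W$ as a Hodge structure. Full faithfulness now gives a $Z$-linear isomorphism
\begin{equation} \label{E:M0}
M\cong M_0\otimes_{Z_0}Z,
\end{equation}
where $M_0$ is a motive of rank $1$ over $Z_0$. It also shows that $M_0$, with its $Z_0$-action, is determined up to isomorphism by the triple $(Z_0,t_0,m)$.

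We have $Z_0\subseteq R$ and $0\leq t_0\leq m\leq2g$. So only finitely many triples arise as $K$ and $B$ vary. For each of them, fix a model of $M_0$ and its $Z_0$-action over a number field. Let $k_0$ be the compositum of these fields.

Through (\ref{E:M0}), the model of $M_0$ gives $Z$-linear isomorphisms $\iota_\sigma\colon\cj M\to M$ for $\sigma\in\Gal_{k_0}$, with $\iota_{\sigma\tau}=\iota_\sigma\circ\cj\iota_\tau$. For $\sigma\in\Gal_{Kk_0}$, the isogeny $\mu_\sigma$ induces a second $Z$-linear isomorphism $\bigwedge^m_Z\mu_\sigma\colon\cj M\to M$. Since $M$ has rank $1$ over $Z$, there is a unique $b(\sigma)\in Z^\times$ such that
\begin{equation} \label{E:b}
{\textstyle\bigwedge_Z^m}\mu_\sigma=b(\sigma)\,\iota_\sigma.
\end{equation}
The map $b$ is locally constant because (\ref{E:M0}) is defined over a number field. An element $z\in Z$, viewed as an endomorphism of $B$, induces multiplication by $z^m$ on $M$. Applying $\bigwedge_Z^m$ to the definition of $c$ thus gives (\ref{P:det i}).

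The $\ell$-adic realization of (\ref{E:b}) gives $\det\rho_\ell(\sigma)=b(\sigma)\chi_\ell(\sigma)$. Here $\chi_\ell\colon\Gal_{k_0}\to(Z_0\otimes\QQ_\ell)^\times$ is the character describing the Galois action on the model of $M_0$. It is continuous, so its image is compact and consists of units. This proves (\ref{P:det ii}).
\end{proof}

\section{Proof of the theorems from \S\ref{SS:models}} \label{S:proofs}

We keep the notation of \S\ref{S:obstruction}, take $k_0$ and $b$ from Proposition~\ref{P:det}, and put $K_1:=Kk_0$.

\subsection{Proof of Theorem~\ref{T:model}} \label{SS:proof model}

By Proposition~\ref{P:det}(\ref{P:det i}), the cochain $b$ induces a homomorphism
\[
\beta\colon\Gal_{K_1}\to Z^\times/(Z^\times)^m
\]
with open kernel. Let $L_0$ be the fixed field of the kernel. The extension $L_0/K_1$ is finite and abelian of exponent dividing $m$.

On $\Gal_{L_0}$, we can write $b=a^m$ for a cochain $a$ with values in $Z^\times$. The cocycle $c':=c/\partial a$ takes values in the group of $m$-th roots of unity of $Z$. This group is cyclic of some order $w$ dividing $m$.

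Let $L_1$ be the field obtained by adjoining the $w$-th roots of unity to $L_0$. Over $L_1$, the trivial module $\ZZ/w\ZZ$ is isomorphic to the Galois module of $w$-th roots of unity. So the class of $c'$ can be viewed as a $w$-torsion element of the Brauer group of $L_1$. Period and index agree over number fields. Hence this class is split by an extension $L/L_1$ of degree dividing $w$.

We have $[L:L_0]\leq m^2$, and $c$ is a coboundary on $\Gal_L$. By Lemma~\ref{L:Ribet}, $B$ is isogenous to a variety defined over $L$. Lemma~\ref{L:minimal} now supplies $B_1$. \qed

\subsection{Proof of Theorem~\ref{T:degree}}

We use the fields just constructed, so $T$ is the order of the image of $\beta$. We need the isogeny and endomorphism estimates of Masser and W\"ustholz \cite{MW93,MW94}. The following form, with no polarization and with polynomial dependence on the degree, is due to Gaudron and R\'emond.

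\begin{thm}[\cite{GR23}] \label{T:GR}
Let $A$ and $A'$ be isogenous abelian varieties of dimension at most $g$, both defined over a number field $k$. Then the least degree of an isogeny $A'\to A$ and the absolute value of the discriminant of $\End(A)$ are at most $C([k:\QQ]h^+(A))^{\kappa}$, where $C$ and $\kappa$ depend only on $g$.
\end{thm}

We have stated this for homomorphisms over $\Qbar$, which are all defined over an extension of $k$ of degree bounded in terms of $g$. We take discriminants with respect to the reduced trace to $\QQ$. The other usual traces change them by a factor bounded in terms of $g$.

Transport the $\mu_\sigma$ to $B_1$ along an isogeny $B\to B_1$. This conjugates each $\rho_\ell(\sigma)$ by a $Z$-linear map, so Proposition~\ref{P:det}(\ref{P:det ii}) holds for $B_1$ with the same $b$. Put $\OO:=\End(B_1)$ and $\OO_\ell:=\OO\otimes\ZZ_\ell$.

We have $[L:\QQ]\ll T[K:\QQ]$. For $\sigma\in\Gal_{K_1}$, both $B_1$ and $\cj B_1$ are defined over a field of degree at most $[L:\QQ]^2$. By Theorem~\ref{T:GR}, there are isogenies $\nu_\sigma\colon\cj B_1\to B_1$ such that
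\begin{equation} \label{E:bounds}
\deg\nu_\sigma\ll X^\kappa\qquad\text{and}\qquad|\disc\OO|\ll X^\kappa,
\end{equation}
after increasing $\kappa$. The discriminant of $Z$ divides that of a maximal order of $\End^0(B_1)$, which in turn divides $\disc\OO$. This gives the required bound on $\disc Z$.

\begin{lemma} \label{L:support}
Take $\sigma\in\Gal_{K_1}$ and a prime $\ell$ that does not divide $\deg\nu_\sigma\cdot\disc\OO$. Then $v_\p(b(\sigma))\equiv0\pmod m$ for every prime $\p$ of $Z$ above $\ell$.
\end{lemma}
\begin{proof}
Since $\ell\nmid\disc\OO$, the order $\OO_\ell$ is maximal and $\End^0(B_1)$ is split at every prime above $\ell$. So $\OO_\ell$ is a matrix ring over $\OO_Z\otimes\ZZ_\ell$. Its normalizer is $(Z\otimes\QQ_\ell)^\times\OO_\ell^\times$.

Put $x:=\nu_\sigma\circ\mu_\sigma^{-1}\in\End^0(B_1)^\times$. For $\varphi\in\OO$, equation (\ref{E:compatible}) gives
\[
x\varphi x^{-1}=\nu_\sigma\circ\cj\varphi\circ\nu_\sigma^{-1}.
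\]
The right side lies in $\OO_\ell$ because $\ell\nmid\deg\nu_\sigma$. Thus $x\OO_\ell x^{-1}\subseteq\OO_\ell$, and equality holds by maximality. Write $x=uz$ with $u\in\OO_\ell^\times$ and $z\in(Z\otimes\QQ_\ell)^\times$.

Both $u$ and $x\rho_\ell(\sigma)=\nu_\sigma\circ\sigma$ map $T_\ell(B_1)$ onto itself. Therefore $z\rho_\ell(\sigma)$ is an automorphism of $T_\ell(B_1)$, which is free of rank $m$ over $\OO_Z\otimes\ZZ_\ell$. Its determinant $z^m\det\rho_\ell(\sigma)$ is then a unit. By Proposition~\ref{P:det}(\ref{P:det ii}), so is $z^mb(\sigma)$.
\end{proof}

For $\sigma\in\Gal_{K_1}$, let $N_\sigma$ be the product of the primes $\ell$ such that $v_\p(b(\sigma))\not\equiv0\pmod m$ for some $\p$ above $\ell$. It depends only on $\beta(\sigma)$. Let $N$ be the least common multiple of the $N_\sigma$. Lemma~\ref{L:support} and (\ref{E:bounds}) give $N_\sigma\ll X^{2\kappa}$.

For each prime $\ell$ dividing $N$, the elements $\beta(\sigma)$ with $\ell\nmid N_\sigma$ form a proper subgroup of the image of $\beta$. So the average of $\log N_\sigma$ over this image is at least $\frac12\log N$. It follows that
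\[
N\ll X^{4\kappa}.
\]

Let $\omega(N)$ be the number of prime divisors of $N$. At most $2g\,\omega(N)$ primes of $Z$ divide $N$. Hence the vector $(v_\p(b(\sigma))\bmod m)_\p$ takes at most $m^{2g\omega(N)}$ values.

The elements of $Z^\times/(Z^\times)^m$ whose valuations are all divisible by $m$ form an extension of $\Cl_Z[m]$ by $\OO_Z^\times/(\OO_Z^\times)^m$. The latter group has order at most $m^{2g}$ by the unit theorem. Therefore,
\[
T\leq m^{2g(\omega(N)+1)}\,|\Cl_Z[m]|.
\]
Since $m\leq2g$, we have $m^{2g\omega(N)}\ll_{g,\eta}N^\eta$ for every $\eta>0$. Taking $\eta=\varepsilon/(4\kappa)$ gives $T\ll X^\varepsilon|\Cl_Z[m]|$. \qed

\end{document}
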